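\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Patrascu}{P\v{a}tra\c{s}cu}
\DeclareMathOperator{\poly}{poly}

\title{Storing a Random Walk at Its Pointwise Entropy\\ with Constant Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a walk $v_0,\dots,v_n$ on any fixed directed graph can be stored in $\sum_{i<n}\log\deg(v_i)+O(\log n)$ bits so that every $v_i$ can be read in worst-case constant time on the word RAM. This answers a question of Viola, Weinstein and Yu (SODA 2020). Their data structure for this benchmark has $O(1)$ extra bits but $O(\log n)$ query time, and the best known bound with constant query time was $n/\poly\log n$ extra bits. Our construction is deterministic, takes near-linear time, and uses an input-independent table of $n^\eps$ bits. It applies to every fixed Markov chain.

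For a class of bounded-degree graphs whose size grows with $n$, we obtain query time $O(1+\log\tau/\log\log n)$, where $\tau$ is the mixing time. This is optimal for cycles.

The proof builds on the augmented retrieval technique that Hu, Liang, Yu, Zhang and Zhou introduced for static dictionaries.
\end{abstract}

\section{Introduction}

Compressed data is most useful when one entry can be read without decompressing the others. Markov chains are the basic model in which the entries are correlated. A \defn{random walk data structure} for a transition matrix $P$ stores a trajectory $v=(v_0,\dots,v_n)$ of positive probability. Given a query $i$, it returns $v_i$. The main example is the simple random walk on a directed graph, where a step from $u$ picks one of the $\deg(u)$ out-neighbors uniformly.

The classical way to store a trajectory is arithmetic coding. Apart from the initial state and rounding, it spends
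\[
  I(v):=\sum_{i=1}^{n}\log\frac{1}{P(v_{i-1},v_i)}
\]
bits, where logarithms are binary. We call $I(v)$ the \defn{pointwise entropy}, or the \defn{cost}, of $v$. On a graph it equals $\sum_{i<n}\log\deg(v_i)$. Its expectation is the Shannon entropy of the walk given $v_0$, so it is the right benchmark for space, and the number of bits used beyond it is the \defn{redundancy}. An arithmetic code, however, must be decoded from the beginning.

Viola, Weinstein and Yu~\cite{VWY20} studied random access to walks on a fixed graph. They achieved constant query time against a weaker benchmark, the logarithm of the number of all walks of length $n$, which on irregular graphs can exceed the entropy by $\Omega(n)$. Against $I(v)$, they achieved redundancy $O(1)$ with query time $O(\log n)$ and a table of size $\tilde O(n^6)$. With constant query time, the known techniques give redundancy $n/\poly\log n$~\cite{Pat08,VWY20}. They asked whether constant-time decoding is possible for the pointwise benchmark. As evidence that it might not be, they showed that an improvement would also improve succinct dictionaries. Better dictionaries have since been found~\cite{Yu20,HLY25}, but the reduction goes in the wrong direction to give anything for walks.

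In this paper, we answer the question with a constant number of redundant words.

\begin{theorem}\label{thm:main}
Fix $\eps>0$ and a Markov chain $P$ with a constant number of states. In the word RAM with word size $\Theta(\log n)$, every trajectory $v$ of $n$ steps can be stored in $I(v)+O(\log n)$ bits, given a table of $n^\eps$ bits that depends only on $P$ and $n$. Moreover:
\begin{itemize}
\item Queries take constant time in the worst case.
\item The construction is deterministic and takes $n\poly\log n$ time.
\end{itemize}
\end{theorem}

The chain may be reducible or periodic, and the bounds hold for every trajectory, however unlikely. The table is free in the cell-probe model, and it is computable in $\poly n$ time when $P$ is rational. Our redundancy is $O(1)$ words, whereas the logarithmic-time structure of~\cite{VWY20} has $O(1)$ bits. We do not know whether constant time is possible with $O(1)$ bits.

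When the chain grows with $n$, the query time is governed by its \defn{mixing time} $\tau$. This is the least $t\ge1$ such that every row of $P^t$ is within total variation distance $1/4$ of the stationary distribution. Call an irreducible aperiodic chain \defn{$r$-bounded} if its nonzero transition probabilities take at most $r$ values, each at least $2^{-r}$, and its entropy rate is at least $1/r$. For example, the walk on a strongly connected aperiodic graph with out-degrees in $[2,r]$ is $r$-bounded.

\begin{theorem}\label{thm:mixing}
Fix $r$ and $\delta,\eps\in(0,1)$. Let $P$ be an $r$-bounded chain with $M$ states and mixing time $\tau$, where $M\tau\le 2^{(\log n)^{1-\delta}}$. Every trajectory $v$ of at most $n$ steps can be stored in $I(v)+O(\log n)$ bits with worst-case query time
\[
  O\Bigl(1+\frac{\log\tau}{\log\log n}\Bigr).
\]
The table and the construction are as in Theorem~\ref{thm:main}.
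\end{theorem}

So polylogarithmic mixing time suffices for constant query time. In Section~\ref{sec:general} we derive from~\cite{PV10} that the dependence on $\tau$ is optimal for cycles, even if the redundancy may be $n^{0.99}$.

\subsection{Related Work}

For independent symbols, Dodis, \Patrascu{} and Thorup~\cite{DPT10} obtained constant redundancy and constant time when the distribution is uniform. For nonuniform distributions, \Patrascu~\cite{Pat08} obtained redundancy $n/\poly\log n$ in constant time, and Yu~\cite{Yu20} obtained dictionaries with redundancy $n^\eps$ in expected constant time.

The work closest to ours in technique is the dictionary of Hu, Liang, Yu, Zhang and Zhou~\cite{HLY25}. It has worst-case constant query time and $\poly\log n$ redundancy, in addition to $n^\eps$ bits for tables and random hash functions. Its main tool, augmented retrieval, was extended in~\cite{HKL25} and has been applied to sampling product distributions~\cite{HLS26}. These works do not treat Markov sources.

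For correlated symbols, a string over a constant alphabet can be stored at its $k$-th order empirical entropy, for constant $k$, with constant-time access and redundancy $O(n\log\log n/\log n)$~\cite{FV07}. Work in information theory on random access to sources with memory~\cite{TBW18,CTV26} allows the rate to exceed the entropy by a small constant, which is linear redundancy in our terms.

\section{Technical Overview}

Consider a fixed, strongly connected, aperiodic graph. Cut the walk into \defn{segments} of $L=\poly\log n$ steps. With \Patrascu's augmented B-trees, one segment can be encoded almost without loss and queried in constant time. The difficulty is to put the encodings together. Their lengths depend on the input, and locating them by prefix sums runs into the lower bound of~\cite{PV10}.

The way out found in~\cite{HLY25} is to give up on locating them. Each variable-length word becomes a key-value pair in a \defn{retrieval data structure}, which returns the value of a stored key and may return anything on other keys. Retrieval without redundancy is a system of linear equations. Its rows can be made sparse by mixing them with an \defn{augmented array}, made of words that are present for every input. This requires the variable part of the data to be much smaller than the fixed part. It also uses one finite field for each possible fractional length. A walk causes trouble on both counts, and in addition consecutive segments share a vertex.

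\subsection{Unbalanced segments}

A dictionary balances its buckets by hashing. We cannot hash the steps of a walk, and an adversarial walk can make the costs of two segments differ by a constant factor.

We use the benchmark itself instead. Call a segment \emph{typical} if the frequencies of its transition probabilities are close to their stationary values. Atypical segments have total probability at most $2^{-\log^2 n}$, so by the usual counting argument each of them can be written with $\log^2 n$ bits less than its cost. The saving pays for an explicit pointer. Only the typical segments need to be concatenated, and their lengths are nearly equal.

\subsection{Fractional lengths and shared vertices}

Suppose the transition probabilities are $2^{-\theta_1},\dots,2^{-\theta_r}$. The cost of a segment is $\sum_c\theta_c\phi_c$, where $\phi_c$ counts the steps of the $c$-th kind. There can be far more distinct costs than words in a segment, so one field per cost is too many. We choose primes $Q_0,\dots,Q_r$ with $Q_c/Q_0\approx2^{\theta_c}$. Each additional step of kind $c$ turns one digit of radix $Q_0$ into a digit of radix $Q_c$. Thus $r+1$ fields express all typical costs, which is why the redundancy is only $O(1)$ words.

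As in~\cite{VWY20}, mixing makes the endpoints of the segments nearly independent. We let one digit of each segment reveal its last vertex in a way that does not depend on its first vertex. A query reads this digit for the preceding segment as well, and then it knows both endpoints.

\subsection{Retrieval without randomness}

Polynomial interpolation solves retrieval for every key set, but a query must evaluate a polynomial of high degree. We store the value of every gate in the FFT circuit that performs all the evaluations, with one element of the augmented array added at each gate. An array element is then the difference between a gate and a combination of its three inputs, and a retrieval query reads one output gate. The sparsification in~\cite{HLY25} corresponds to the case where the circuit is a single long sum. Masking the wires of a computation to make it local is also the idea behind the locality reduction of Applebaum, Ishai and Kushilevitz~\cite{AIK06}.

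\section{Retrieval by Interpolation}\label{sec:retrieval}

Throughout, $n$ is sufficiently large, $\lambda:=\lceil\log n\rceil$, and $[t]:=\{0,\dots,t-1\}$. Arithmetic on integers of size $n^{O(1)}$, including division, takes constant time. Our tables will have $n^{\eps+o(1)}$ bits, which suffices because $\eps$ is arbitrary. Let $q$ be the least power of $3$ that is at least $n$.

\begin{lemma}\label{lem:retrieval}
Let $Q\le n^{O(1)}$ be a prime with $Q\equiv1\pmod q$, and let $1\le U\le n$. Suppose we are given a set $A\subseteq[U]$, a value $z_i\in\F_Q$ for each $i\in A$, and an array of $m\ge3U\lambda$ elements of $\F_Q$. They can be encoded by $|A|+m$ elements of $\F_Q$ and $O(1)$ words, so that any array element, and any $z_i$ with $i\in A$, is recovered in constant time. The queries use a table of $O(n^\eps)$ words that depends only on $Q$ and $n$. The encoding is deterministic and takes $m\poly\log n$ time.
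\end{lemma}

\begin{proof}
Let $T=3^k$ be the least power of $3$ that is at least $U$. Then $T\mid q$, $T<3U$ and $k\le\lambda$. Fix an element $\zeta\in\F_Q$ of order $q$, and put $\omega_j:=\zeta^{q/3^j}$. Any power of $\zeta$ is a product of $O(1/\eps)$ entries from a table of $O(n^\eps)$ powers, so it can be computed in constant time.

Index the first $kT\le m$ array elements as $a_j(s,i)$, where $1\le j\le k$, $s\in[3^{k-j}]$ and $i\in[3^j]$. For a polynomial $f=\sum_s f_sX^s$ of degree less than $|A|$, define $y_0(s,0):=f_s$ for $s\in[T]$, and
\begin{equation}\label{eq:gate}
 y_j(s,i):=a_j(s,i)+\sum_{d=0}^{2}\omega_j^{id}\;y_{j-1}\bigl(s+d\,3^{k-j},\ i\bmod 3^{j-1}\bigr).
\end{equation}
If all $a_j(s,i)$ are zero, this is the radix-$3$ FFT: induction on $j$ gives
\[
  y_j(s,i)=\sum_{t<3^j}f_{s+t3^{k-j}}\,\omega_j^{it},
\]
and in particular $y_k(0,i)=f(\omega_k^i)$. By linearity, for a general array we have
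\[
  y_k(0,i)=f(\omega_k^i)+g_i,
\]
where $g_i$ is the value of $y_k(0,i)$ obtained with $f=0$.

The points $\omega_k^i$ for $i\in A$ are distinct. Hence there is a polynomial $f$ of degree less than $|A|$ with $f(\omega_k^i)=z_i-g_i$ for all $i\in A$. We find it by fast interpolation~\cite{BM74}. We store its $|A|$ coefficients, the $kT$ values $y_j(s,i)$ with $j\ge1$, the $m-kT$ unused array elements, and the numbers $|A|$ and $k$.

A retrieval query returns $y_k(0,i)=z_i$. An array query either reads an unused element or solves \eqref{eq:gate} for $a_j(s,i)$. The latter takes at most four reads, with $f_s$ taken to be zero for $s\ge|A|$.
\end{proof}

\section{Bounded Chains}\label{sec:bounded}

In this section we prove Theorem~\ref{thm:mixing}. Write the nonzero transition probabilities as $2^{-\theta_1},\dots,2^{-\theta_r}$ with $0\le\theta_c\le r$, adding unused values if there are fewer than $r$. Give each possible step a \defn{color} $c$ such that its probability is $2^{-\theta_c}$. Let $\mu_c$ be the stationary probability that a step has color $c$, so that the entropy rate is $h=\sum_c\mu_c\theta_c\ge1/r$. Set
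\[
  s:=4\lambda\tau+1,\qquad L:=s\lambda^9,\qquad W:=s\lambda^6=L/\lambda^3 .
\]

The \defn{label} of a path is $\alpha=(u,u',\phi)$, where $u$ and $u'$ are its first and last states and $\phi_c$ is its number of steps of color $c$. Every path with this label has cost $\theta\cdot\phi$. Let $\cN(\alpha)$ be the number of such paths. We only consider labels with $\cN(\alpha)>0$ and with between $1$ and $L$ steps. There are at most $M^2(L+1)^r=2^{O(\lambda^{1-\delta})}$ of them. The quantity
\[
  p(\alpha):=\cN(\alpha)\,2^{-\theta\cdot\phi}\le1
\]
is the probability that a path of that length started at $u$ has label $\alpha$.

We will often need to find which of $n^{o(1)}$ fixed disjoint intervals contains a given integer of size $n^{O(1)}$. A trie of degree $\lceil n^\eps\rceil$ on the endpoints does this in constant time with $n^{\eps+o(1)}$ bits. All such tries are part of the table.

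\subsection{Encoding of a segment}

Our first tool rewrites a sequence of digits in other radices while keeping it locally readable. It is a variant of the carry-passing method of~\cite{DPT10}, and we prove it in Appendix~\ref{app:radix}.

\begin{lemma}\label{lem:radix}
Let $A_1,\dots,A_t$ and $B_1,\dots,B_{t'}$ be integers in $[1,n^{O(1)}]$, with $t,t'\le n$. Suppose that at most two of the $B_j$ are less than $n$, and that
\[
  \prod_jB_j\ge(1+n^{-3})\prod_iA_i .
\]
Then there is an injection $\prod_i[A_i]\to\prod_j[B_j]$, computable in $O(t+t')$ time, under which each input digit is recovered in constant time from $O(1)$ output digits. Both directions use a table of $O(t+t')$ words that depends only on the radices.
\end{lemma}

Next we encode one path, given its label. The encoding is a \defn{spillover representation}~\cite{Pat08}: a bit string together with one integer, called the \defn{spill}. The lemma below is an augmented B-tree~\cite{Pat08}, which was applied to walks in~\cite{VWY20}, with polynomially small loss as in~\cite{Yu20}. We prove the form that we need.

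\begin{lemma}\label{lem:segment}
For every label $\alpha$ there are integers $b(\alpha)\ge0$ and $K(\alpha)\le3n^4$ with
\[
  Z(\alpha):=2^{b(\alpha)}K(\alpha)\le(1+n^{-2})\,\cN(\alpha),
\]
such that the paths with label $\alpha$ can be encoded in $\{0,1\}^{b(\alpha)}\times[K(\alpha)]$. Given $\alpha$, the spill, and word access to the bit string, any state of a path of $\ell$ steps is found in time $O(1+\log\ell/\log\lambda)$. The encoding takes $O(\ell\lambda)$ time, and the table has $n^{\eps+o(1)}$ bits.
\end{lemma}

\begin{proof}
Let $\kappa:=n^4$ and $f:=\lceil\lambda^{\delta/2}\rceil$. We construct the encodings by induction on the number of steps $\ell$, maintaining that
\begin{equation}\label{eq:invariant}
 Z(\alpha)\le(1+2n^{-3})^{\ell-1}\cN(\alpha),\qquad K(\alpha)\le3\kappa,\qquad
 b(\alpha)>0\ \Rightarrow\ K(\alpha)\ge\kappa .
\end{equation}
Since $\ell\le L=n^{o(1)}$, this gives the claimed size. For $\ell=1$ the label determines the path, and we take $b=0$ and $K=1$.

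For $\ell\ge2$, cut the path into \emph{children} of $\lceil\ell/f\rceil$ steps, the last possibly shorter. There are between $2$ and $f$ children. Let $\beta=(\alpha_1,\alpha_2,\dots)$ range over the possible sequences of their labels. There are at most $2^{O(\lambda^{1-\delta/2})}=n^{o(1)}$ such sequences. Put
\[
  Z_\beta:=\prod_iZ(\alpha_i),\qquad b_\beta:=\sum_ib(\alpha_i),\qquad S:=\sum_\beta Z_\beta .
\]
Since $\cN(\alpha)=\sum_\beta\prod_i\cN(\alpha_i)$, induction gives $S\le(1+2n^{-3})^{\ell-2}\cN(\alpha)$. We will give each $\beta$ an interval of $J_\beta$ spill values and set $K(\alpha):=\sum_\beta J_\beta$, so that the spill identifies $\beta$.

\paragraph{Case 1: $S<2\kappa$.} By \eqref{eq:invariant}, every child has an empty bit string. Set $b(\alpha):=0$ and $J_\beta:=Z_\beta$. The offset of the spill in its interval holds the children's spills in mixed radix. Here $Z(\alpha)=S$, and \eqref{eq:invariant} holds.

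\paragraph{Case 2: $S\ge2\kappa$.} Set
\[
  b:=b(\alpha):=\lfloor\log(S/\kappa)\rfloor,\qquad J_\beta:=\bigl\lceil(1+n^{-3})Z_\beta/2^b\bigr\rceil .
\]
There are at most $n$ sequences $\beta$, and $2^b\le S/\kappa$. Hence $S\le Z(\alpha)\le(1+2n^{-3})S$ and $\kappa\le K(\alpha)\le3\kappa$, which gives \eqref{eq:invariant}. If $b_\beta>0$, then some child has spill range at least $\kappa$, so $S\ge Z_\beta\ge2^{b_\beta}\kappa$. Thus $b\ge b_\beta$ for every $\beta$.

The last $b_\beta$ bits of the string are the children's strings, concatenated. We view the first $b-b_\beta$ bits as digits of $\lambda$ bits, the last possibly shorter, and the offset in the interval as a digit of radix $J_\beta$. The product of these radices is
\[
  J_\beta\,2^{b-b_\beta}\ge(1+n^{-3})\prod_iK(\alpha_i),
\]
so Lemma~\ref{lem:radix} stores the children's spills in these digits.

\paragraph{Queries.} A query descends the recursion, keeping the current label, the current spill, and the position of the current bit string. It finds $\beta$ from the spill, and then obtains the spill and position of the relevant child in constant time. The depth is $\lceil\log_f\ell\rceil$, and the label of the final single step contains the answer.

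Since $\cN(\alpha)\le2^{r\ell}$, we have $b(\alpha)=O(\ell)$. So encoding takes $O(\ell)$ time per level, and each pair $(\alpha,\beta)$ needs $O(L)$ words of table besides the tries.
\end{proof}

\subsection{Concatenating the typical segments}

Let $\phi^0_c:=\lfloor\mu_cL-W/2\rfloor$. A path of $L$ steps, and its label, are \defn{typical} if
\[
  e_c:=\phi_c-\phi^0_c\in[0,W]\qquad\text{for every color }c .
\]
We need two standard consequences of mixing, proved in Appendix~\ref{app:mixing}.

\begin{lemma}\label{lem:mixing}
\textup{(a)} $\sum_{u'}\max_uP^L(u,u')\le1+n^{-2}$. \quad
\textup{(b)} Every atypical label $\alpha$ with $L$ steps has $p(\alpha)\le2^{-\lambda^2}$.
\end{lemma}

We also use two published results.

\begin{lemma}[Gallagher~\cite{Gal72}, weak form]\label{lem:primes}
There is a constant $c_0\in(0,1)$ such that, for all large $x$ and every power $q$ of $3$ with $q\le x^{c_0}$, the interval $[x,\,x+x^{1-c_0}]$ contains a prime congruent to $1$ modulo $q$.
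\end{lemma}

\begin{lemma}[\cite{DPT10}]\label{lem:dpt}
An array of $t\le n$ digits of radix $Q\le n^{O(1)}$ can be stored in $t\log Q+O(1)$ bits so that a digit is read or written in constant time, given $O(\log n)$ precomputed words that depend on $t$ and $Q$.
\end{lemma}

Our arrays have lengths that depend on the input. To keep the table input-independent, we write $t$ in base $\lceil n^\eps\rceil$ and split the array accordingly into $O(1/\eps)$ parts. Only $O(n^\eps)$ part lengths can occur, and we tabulate the constants for all of them. The array then takes $t\log Q+O(\lambda)$ bits.

The following lemma is the core of the construction.

\begin{lemma}\label{lem:concat}
Any list of $N'\le n/L$ typical paths can be stored in $O(\lambda)$ bits more than the sum of their costs, so that the following queries take constant time:
\begin{enumerate}
\item Given $j$, return the last state of the $j$-th path.
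\item Given $j$ and the first state of the $j$-th path, return its label, its spill, or any $\lambda$ consecutive bits of its string from Lemma~\ref{lem:segment}.
\end{enumerate}
The construction is deterministic and takes $n\poly\log n$ time. The table has $n^{\eps+o(1)}$ bits.
\end{lemma}

\begin{proof}
We may assume $N'\ge1$. We first write each path as a sequence of digits, and then store together all digits of the same radix.

\paragraph{The radices.} Let $x:=n^{\lceil4/c_0\rceil}$ and $\theta_0:=0$. By Lemma~\ref{lem:primes}, there are primes $Q_0,\dots,Q_r$, not necessarily distinct, with
\[
  Q_c\equiv1\pmod q,\qquad x2^{\theta_c}\le Q_c\le(1+n^{-4})\,x2^{\theta_c}.
\]
Put $G:=3rW\lambda$ and
\[
  \Lambda:=\frac{(1+5n^{-2})\,2^{\theta\cdot\phi^0}}{x^{rW}\prod_{c=0}^rQ_c^{G}} .
\]
We have $\theta\cdot\phi^0=hL-O(W)$, so $\log\Lambda=hL-O(W\lambda^2)=hL-O(L/\lambda)$. In particular $\Lambda\ge x$. Set $D:=\lfloor\log\Lambda/\log x\rfloor$ and $R:=\lceil\Lambda^{1/D}\rceil$. Then $1\le D=O(L/\lambda)$, $x\le R\le x^2$, and $\Lambda\le R^D\le(1+1/x)^D\Lambda$.

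A typical path is given three kinds of digits:
\begin{itemize}
\item $D$ \defn{plain digits} of radix $R$, the first of which is called the \defn{head}.
\item $G$ \defn{host digits} of radix $Q_c$, for each $c=0,\dots,r$.
\item $W$ \defn{slots} for each color $c=1,\dots,r$. The first $e_c$ of them have radix $Q_c$, and the other $W-e_c$ have radix $Q_0$.
\end{itemize}
Only the radices of the slots depend on the path. Their product lies between $x^{rW}2^{\theta\cdot e}$ and $(1+n^{-4})^{rW}$ times this value. Since $\phi=\phi^0+e$, the product $C(\phi)$ of all the radices satisfies
\begin{equation}\label{eq:capacity}
 (1+5n^{-2})\,2^{\theta\cdot\phi}\le C(\phi)\le\bigl(1+O(n^{-2})\bigr)\,2^{\theta\cdot\phi}.
\end{equation}

\paragraph{The head.} For a typical label $\alpha$, let $J(\alpha):=\lceil(1-2n^{-2})R\,p(\alpha)\rceil$. For a state $u'$, let
\[
  F(u'):=\max_u\sum_{\phi\text{ typical}}J(u,u',\phi).
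\]
Since $\sum_\phi p(u,u',\phi)\le P^L(u,u')$, Lemma~\ref{lem:mixing}(a) gives
\[
 \sum_{u'}F(u')\le(1-2n^{-2})(1+n^{-2})R+M(L+1)^r\le R-Rn^{-2}+n\le R .
\]
So we can assign to the states $u'$ disjoint intervals of $[R]$ of lengths $F(u')$. Then, separately for each $u$, we place disjoint subintervals of lengths $J(u,u',\phi)$ inside the interval of $u'$. The head of a path lies in the subinterval of its label. Thus the head alone determines $u'$, and the head together with $u$ determines $\phi$.

\paragraph{The remaining digits.} View the offset of the head in its subinterval as a digit of radix $J(\alpha)$. By \eqref{eq:capacity}, this digit and the digits other than the head have radices with product
\[
 J(\alpha)\,\frac{C(\phi)}R\ge(1-2n^{-2})(1+5n^{-2})\,\cN(\alpha)\ge(1+n^{-3})\,Z(\alpha).
\]
All these radices except $J(\alpha)$ are at least $n$. By Lemma~\ref{lem:radix}, the digits can hold the spill of the path and its bit string, cut into pieces of $\lambda$ bits. We tabulate this conversion for each typical label.

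\paragraph{Storing the digits.} The $N'D$ plain digits form one array of radix $R$. Number the slots of all paths by $[U]$, where $U:=N'rW\le n$. For each $c=0,\dots,r$, apply Lemma~\ref{lem:retrieval} over $\F_{Q_c}$. The keys are the slots that were assigned $Q_c$, and the values are their contents. The augmented array consists of the $N'G=3U\lambda$ host digits assigned $Q_c$. The result is an array with exactly one element for each of these slots and host digits.

We store these $r+2$ arrays by Lemma~\ref{lem:dpt}, and each has at most $n$ elements. If the $j$-th path has color counts $\phi^{(j)}$, then by \eqref{eq:capacity} the total number of bits is
\[
  \sum_j\log C(\phi^{(j)})+O(\lambda)\le\sum_j\theta\cdot\phi^{(j)}+O(\lambda).
\]

\paragraph{Queries.} The head is a plain digit, so it is read directly, and it gives the last state. With the first state it also gives $\phi$, hence the field of every slot of the path. Any digit of the path can now be read in constant time by Lemmas~\ref{lem:retrieval} and~\ref{lem:dpt}. By Lemma~\ref{lem:radix}, a constant number of digits yield the spill or the requested bits.
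\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Cut the trajectory into $N$ segments of $L$ steps, followed by at most one shorter segment. Consecutive segments share an endpoint, and $I(v)$ is the sum of their costs. Let $N'$ of them be typical. Call the others, including the shorter one, \defn{exceptional}.

\paragraph{Layout.} We store the typical segments by Lemma~\ref{lem:concat}, in positions $1,\dots,N'$. A typical segment with index $j\le N'$ takes position $j$. Those with $j>N'$ are \emph{moved} to the positions left vacant by atypical segments, so at most $N-N'$ segments are moved. The bit strings of the exceptional segments, from Lemma~\ref{lem:segment}, are written one after another.

A dictionary maps the index of each moved segment to its position. It also maps the index of each exceptional segment to its label, its spill, and the address of its string. We use the dictionary of Hagerup, Miltersen and Pagh~\cite{HMP01}, which has $O(1)$ words per key, worst-case constant lookup time, and a deterministic $O(k\log k)$-time construction for $k$ keys. Finally, we store $v_0$, the length of the trajectory, and the addresses of the $O(1)$ components.

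\paragraph{Space.} The string of an exceptional segment with label $\alpha$ has at most
\[
  \log\cN(\alpha)+1=\theta\cdot\phi+\log p(\alpha)+1
\]
bits. For the shorter segment, this is at most its cost plus one. For an atypical segment, it is at most its cost minus $\lambda^2-1$, by Lemma~\ref{lem:mixing}(b). The dictionary has at most $2(N-N')+1$ keys. The total space is therefore at most
\[
  I(v)+O(\lambda)-(N-N')\bigl(\lambda^2-O(\lambda)\bigr)\le I(v)+O(\lambda).
\]

\paragraph{Queries.} The last state of any segment is available in constant time. It is in the dictionary if the segment is exceptional, and otherwise it comes from the first query of Lemma~\ref{lem:concat}.

To find $v_i$ for $i\ge1$, let $j:=\lceil i/L\rceil$. The first state of segment $j$ is the last state of segment $j-1$, or $v_0$ if $j=1$. With it, the dictionary or the second query of Lemma~\ref{lem:concat} provides the label, the spill, and constant-time access to the string. Lemma~\ref{lem:segment} then returns $v_i$ in time $O(1+\log L/\log\lambda)=O(1+\log\tau/\log\log n)$.

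Every step of the construction is deterministic, and the total time is $n\poly\log n$.
\end{proof}

\section{Arbitrary Fixed Chains and Optimality}\label{sec:general}

We now remove irreducibility and aperiodicity for fixed chains.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A trajectory never returns to a strongly connected component that it has left. So it splits into $O(1)$ runs, each inside one component, and we record their boundaries in $O(\lambda)$ bits. A run with no steps is stored explicitly.

Consider a run in a component $\Gamma$. Restrict $P$ to $\Gamma$ and normalize the rows, obtaining an irreducible chain $P_\Gamma$. This can only lower the cost of the run. Let $d$ be the period of $P_\Gamma$, and fix one of its cyclic classes $\Gamma_0$. After storing $O(1)$ states at each end explicitly, we may assume that the run starts in $\Gamma_0$ and consists of blocks of $d$ steps.

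Define a chain $P'$ whose states are the $d$-step paths of positive probability that start in $\Gamma_0$. It moves from a path $\sigma$ to a path $\sigma'$ with the $P_\Gamma$-probability of $\sigma'$, provided that $\sigma'$ starts where $\sigma$ ends. The restriction of $P_\Gamma^d$ to $\Gamma_0$ is irreducible and aperiodic, and hence so is $P'$. The blocks form a trajectory of $P'$ whose cost is at most that of the run.

If $P'$ has one state, there is nothing to store. Otherwise $P'$ is not deterministic, so its entropy rate is positive. Being fixed, it is $r$-bounded for some constant $r$ and has constant mixing time. Theorem~\ref{thm:mixing} now applies to each run.
\end{proof}

The chain may also be read off from the input. For a string $y$ of length $n$, let $n_g$ be the number of occurrences of the substring $g$. Its $k$-th order empirical entropy $H_k(y)$ is defined by
\[
  nH_k(y)=\sum_{|g|=k}\ \sum_{a}n_{ga}\log\frac{\sum_{a'}n_{ga'}}{n_{ga}} ,
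\]
where $a$ and $a'$ range over the alphabet.

\begin{corollary}
Fix an alphabet of size at least two, an integer $k\ge0$, and $\eta,\eps>0$. Suppose every string of length $k+1$ occurs at least $\eta n$ times in $y$. Then $y$ can be stored in $nH_k(y)+O(n^\eps)$ bits, tables included, with worst-case constant access time.
\end{corollary}

\begin{proof}
Take the strings of length $k+1$ as states. From a state ending in $g$, move to $ga$ with probability $n_{ga}/\sum_{a'}n_{ga'}$, which lies in $[\eta,1-\eta]$. All entries of the $(k+1)$-st power of this matrix are at least $\eta^{k+1}$. So the chain is $O(1)$-bounded and has mixing time $O(1)$. The string $y$ is a trajectory of cost at most $nH_k(y)$. Apply Theorem~\ref{thm:mixing} and store the table as well.
\end{proof}

Viola, Weinstein and Yu~\cite{VWY20} remarked that a walk on the $n$-cycle encodes partial sums. A quantitative form of their remark shows that Theorem~\ref{thm:mixing} is tight. We use the theorem of \Patrascu{} and Viola~\cite{PV10}: a structure that stores $n$ bits and returns any prefix sum with $t$ probes to cells of $w=\Theta(\log n)$ bits needs $n+n/w^{O(t)}$ bits.

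\begin{theorem}\label{thm:lower}
Let $3\le M\le n$ be odd. In the cell-probe model with $w=\Theta(\log n)$, a data structure for $n$-step walks on the $M$-cycle with redundancy $\rho\ge1$ has worst-case query time
\[
  t=\Omega\Bigl(\frac{\log\min\{M,\,n/\rho\}}{\log\log n}\Bigr).
\]
\end{theorem}

\begin{proof}
Given $n$ bits with prefix sums $S_i$, store the walk $v_i:=(2S_i-i)\bmod M$, which has cost $n$. Also store $S_i$ whenever $M\mid i$. Since $M$ is odd, $v_i$ determines $S_i\bmod M$. The sum $S_i$ exceeds the last stored sum by less than $M$, so it is found with $t+O(1)$ probes. Therefore $\rho+O(n\log n/M)\ge n/w^{O(t)}$, which gives $w^{O(t)}\ge\min\{M,n/\rho\}$.
\end{proof}

The odd $M$-cycle is $2$-bounded and has mixing time $\tau=\Theta(M^2)$. So whenever Theorem~\ref{thm:mixing} applies to it, the optimal query time is $\Theta(1+\log\tau/\log\log n)$ for every redundancy between $C\log n$ and $n^{0.99}$, where $C$ is a large enough constant.

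\section{Discussion and Open Questions}

The pointwise benchmark looks harder than the worst-case one because it forces variable lengths. Our proof uses it as a source of slack: the inputs on which the lengths are badly unbalanced are inputs on which the benchmark is generous. This may replace hashing in other problems where the data cannot be permuted.

\paragraph{A constant number of bits.} Our structure records how many slots belong to each field. These counts are determined by the walk, and storing them wastes $\Theta(\log n)$ bits. Is redundancy $O(1)$ possible in constant time, or is $\Omega(\log n)$ necessary?

\paragraph{Other sources.} We use that the probability of a segment depends on a constant number of counts, and that a boundary between segments fits in a label. The first property fails for hidden Markov models, and the second for Markov random fields in two dimensions. It would be interesting to find efficient constructions for these sources.

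\paragraph{Appending steps.} The structures of~\cite{VWY20} can be extended one step at a time in constant amortized time. In ours, a new segment can change all the interpolated polynomials. Can Theorem~\ref{thm:main} be made online?

\begin{thebibliography}{HLY$^+$25}\small

\bibitem[AIK06]{AIK06} B.~Applebaum, Y.~Ishai, and E.~Kushilevitz. Cryptography in $\mathrm{NC}^0$. \emph{SIAM J. Comput.}, 36(4), 2006.

\bibitem[BM74]{BM74} A.~Borodin and R.~Moenck. Fast modular transforms. \emph{J. Comput. Syst. Sci.}, 8(3), 1974.

\bibitem[CTV26]{CTV26} V.~Chandar, A.~Tchamkerten, and S.~Vatedka. Compression of sources with memory and private random access. arXiv:2611.11501, 2026.

\bibitem[DPT10]{DPT10} Y.~Dodis, M.~\Patrascu, and M.~Thorup. Changing base without losing space. In \emph{STOC}, 2010.

\bibitem[FV07]{FV07} P.~Ferragina and R.~Venturini. A simple storage scheme for strings achieving entropy bounds. \emph{Theor. Comput. Sci.}, 372(1), 2007.

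\bibitem[Gal72]{Gal72} P.~X. Gallagher. Primes in progressions to prime-power modulus. \emph{Invent. Math.}, 16, 1972.

\bibitem[HKL$^+$25]{HKL25} Y.~Hu, W.~Kuszmaul, J.~Liang, H.~Yu, J.~Zhang, and R.~Zhou. Static retrieval revisited: To optimality and beyond. In \emph{FOCS}, 2025. arXiv:2510.18237.

\bibitem[HLS$^+$26]{HLS26} J.~Horacsek, C.~H. Lee, I.~Shinkar, E.~Viola, and R.~Zhou. Local samplers for product distributions. In \emph{ICALP}, 2026.

\bibitem[HLY$^+$25]{HLY25} Y.~Hu, J.~Liang, H.~Yu, J.~Zhang, and R.~Zhou. Optimal static dictionary with worst-case constant query time. In \emph{STOC}, 2025. arXiv:2412.10655.

\bibitem[HMP01]{HMP01} T.~Hagerup, P.~B. Miltersen, and R.~Pagh. Deterministic dictionaries. \emph{J. Algorithms}, 41(1), 2001.

\bibitem[LP17]{LP17} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. AMS, second edition, 2017.

\bibitem[P\v{a}t08]{Pat08} M.~\Patrascu. Succincter. In \emph{FOCS}, 2008.

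\bibitem[PV10]{PV10} M.~\Patrascu{} and E.~Viola. Cell-probe lower bounds for succinct partial sums. In \emph{SODA}, 2010.

\bibitem[TBW18]{TBW18} K.~Tatwawadi, S.~S. Bidokhti, and T.~Weissman. On universal compression with constant random access. In \emph{ISIT}, 2018.

\bibitem[VWY20]{VWY20} E.~Viola, O.~Weinstein, and H.~Yu. How to store a random walk. In \emph{SODA}, 2020. arXiv:1907.10874.

\bibitem[Yu20]{Yu20} H.~Yu. Nearly optimal static Las Vegas succinct dictionary. In \emph{STOC}, 2020.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:radix}}\label{app:radix}

\begin{proof}
Suppose all radices are at most $n^a$, and let $\gamma:=n^5$. We divide the digits into consecutive stages. A stage receives a \emph{carry} in $[K]$, where initially $K=1$. Let $X^*$ and $Y^*$ be the products of the input and output radices not yet used. We will maintain $Y^*\ge KX^*$ and $K\le\gamma n^a$.

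\paragraph{Regular stages.} Suppose $X^*>\gamma^2n^a$. Take the fewest next output digits whose radices have product $Y\ge\gamma K$. They exist because $Y^*\ge KX^*$. Let $z:=\lfloor Y/K\rfloor$, so that $\gamma\le z<\gamma n^a$. Take the fewest next input digits whose radices have product $X\ge\gamma z$. They exist because $X^*>\gamma z$.

Read these input digits as a number $\xi\in[X]$, and let $k\in[K]$ be the carry. Write
\[
  y:=kz+(\xi\bmod z)<Kz\le Y
\]
to the output digits, and pass on the carry $k':=\lfloor\xi/z\rfloor$. Its range is $K':=\lceil X/z\rceil\le\gamma n^a$.

We have $K'\le(1+1/\gamma)X/z$ and $z\ge(1-1/\gamma)Y/K$. So the stage multiplies the ratio $Y^*/(KX^*)$ by
\[
  \frac{KX}{K'Y}\ge\frac{1-1/\gamma}{1+1/\gamma}\ge1-\frac2\gamma .
\]
The ratio starts at $1+n^{-3}$ or more, and there are at most $n$ regular stages. Since $(1+n^{-3})(1-2/\gamma)^n\ge1$, it never drops below $1$.

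\paragraph{The last stage.} Suppose $X^*\le\gamma^2n^a$. Take all remaining input digits as $\xi$, and set $z:=X^*$. Write $y:=kz+\xi$ to the fewest next output digits whose radices have product at least $KX^*$. All further output digits are set to zero.

\paragraph{Decoding.} Every number above is at most $n^{O(1)}$. All but two output radices are at least $n$, so a stage has $O(1)$ output digits. The carry entering a stage is $\lfloor y/z\rfloor$. Hence $\xi=k'z+(y\bmod z)$ is recovered from the outputs of its own stage and the next one, with $k'=0$ in the last stage. A single input digit is extracted from $\xi$ by one division and one remainder. The table lists the parameters of each stage, and for each digit its stage, radix and place value.
\end{proof}

\section{Proof of Lemma~\ref{lem:mixing}}\label{app:mixing}

\begin{proof}
Let $\pi$ be the stationary distribution. For $t\ge k\tau$, every row of $P^t$ is within total variation distance $2^{-k}$ of $\pi$~\cite[Section~4.5]{LP17}. In particular, the distance is at most $n^{-4}$ for $t\ge s-1$. So $P^L(u,u')\le\pi(u')+n^{-4}$, and summing over the $M\le n$ states $u'$ gives (a).

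For (b), run the chain for $L$ steps from any state. If the path is atypical, then $|\phi_c-\mu_cL|>W/2-1\ge W/3$ for some color $c$. Group the steps by their index modulo $s$, into $s$ classes of $\lambda^9$ steps. In some class, the number of steps of color $c$ then differs from $\mu_c\lambda^9$ by more than $\lambda^6/3$.

Fix a color $c$ and a class. For each step of the class except the first, condition on the path up to and including the previous step of the class. The step begins $s-1$ transitions later, so it has color $c$ with conditional probability within $n^{-4}$ of $\mu_c$. These conditional probabilities, together with the unconditional one for the first step, therefore sum to within $2$ of $\mu_c\lambda^9$. A deviation of more than $\lambda^6/3$ forces the associated martingale, whose increments are bounded by $1$, to exceed $\lambda^6/4$ in absolute value. By Azuma's inequality, this has probability at most $2e^{-\lambda^3/32}$.

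A union bound over the $rs\le n$ pairs of a color and a class shows that the path is atypical with probability at most $2^{-\lambda^2}$. This bounds $p(\alpha)$ for every atypical $\alpha$.
\end{proof}

\end{document}
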